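\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{\lVert #1\rVert_2}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Bt}{\widetilde{\mathcal{B}}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Unbalanced forms with Kloosterman fractions]{Unbalanced bilinear forms with Kloosterman fractions beyond the completion bound}
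\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate bilinear forms $\sum_{m,n}\alpha_m\beta_n\e(a\overline m/n)$ with arbitrary coefficients supported on $m\sim M$ and $n\sim N$, and the trilinear forms obtained by averaging over $a$. For $N\le M\le N^{5/4}$ and bounded $a$ we prove the bound $\nn\alpha\nn\beta M^{4/15}N^{2/3+\eps}$. This saves a power over the completion bound $\nn\alpha\nn\beta N^{1+\eps}$ of Duke, Friedlander and Iwaniec whenever $M\le N^{5/4-\delta}$. The trilinear estimate improves the main theorem of Dong, Robles and Zeindler wherever that theorem is nontrivial. It improves Pascadi's bound $M^{11/12+\eps}$ for $M\ge N^{1.025}$, but not for $M=N$. The new ingredient is an amplifier which is inserted before any application of the Cauchy-Schwarz inequality and which only needs to be slightly longer than $M/N$.
\end{abstract}

\maketitle
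\tableofcontents

\section{Introduction and results}

\subsection{Previous results in the literature}
For complex sequences $\alpha$, $\beta$, $\nu$ supported on $m\sim M$, $n\sim N$, $a\sim A$, put
\[
\Bcal(A,M,N):=\sum_{a\sim A}\ \sum_{\substack{m\sim M,\ n\sim N\\(m,n)=1}}\nu_a\alpha_m\beta_n\,\e\Big(\frac{a\overline m}{n}\Big),
\qquad X=\max(M,N),\quad Y=\min(M,N).
\]
In this subsection we omit the factor $\nn\alpha\nn\beta\nn\nu X^\eps$ from all bounds. Thus the trivial bound is $(AXY)^{1/2}$. For a single bounded numerator the expected bound is $X^{1/2}$.

Duke, Friedlander and Iwaniec gave two estimates for a single numerator. The first, \cite[Theorem~1]{DFI}, comes from completing the sum over the longer variable. For bounded $a$ it reads
\begin{equation}\label{eq:completion}
Y+X^{1/2}.
\end{equation}
We call this the completion bound. It is optimal for $X\ge Y^2$ and trivial for $X=Y$. Their second estimate rests on amplification and gives $X^{47/48}$ for $X=Y$.

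Later work has developed the second estimate. For bounded $a$, Bettin and Chandee \cite{BC} obtained $X^{3/5}Y^{7/20}$. Dong, Robles and Zeindler \cite[Theorem~1.1]{DRZ} used spectral theory to obtain
\begin{equation}\label{eq:DRZ}
X^{15/16}A^{3/8}\qquad(A\le X^{1/10}).
\end{equation}
Independently, Pascadi \cite[Theorems~1.1 and~1.2]{P} obtained $X^{11/12}$ for a single numerator $a\ll X^{4/3}$, and
\begin{equation}\label{eq:Pascadi}
X^{11/12}A^{1/6}\qquad(A\ll X^{1/14}).
\end{equation}
These bounds deteriorate quickly as the lengths move apart. For bounded $a$, the three of them are smaller than \eqref{eq:completion} only if $X<Y^{13/12}$, $X<Y^{16/15}$ and $X<Y^{12/11}$, respectively. The problem of a bound adapted to both lengths is raised in \cite[Section~6.1]{DRZ}. The body of \cite{P} also contains estimates for unequal lengths. Our numerical comparisons refer to the theorems quoted above and not to those estimates.

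\subsection{New results}
Let $0\le\theta\le7/64$ be such that, for every congruence subgroup of $\mathrm{SL}_2(\Z)$, the nonzero spectrum of the Laplacian lies in $[\frac14-\theta^2,\infty)$. By Kim and Sarnak \cite[Appendix~2]{K}, the value $\theta=7/64$ has this property.

\begin{theorem}\label{thm:main}
Let $M,N\ge2$, and suppose that $X\le Y^{5/4}$ and $1/2\le A\le Y^{1/8}$. Then for every $\eps>0$,
\begin{equation}\label{eq:main}
|\Bcal(A,M,N)|\ll_\eps\nn\alpha\nn\beta\nn\nu\,Y^{1+\eps}
\bigg(A^2\Big(\frac{X^4}{Y^5}\Big)^{1-2\theta}\bigg)^{\frac1{14-22\theta}}.
\end{equation}
In particular, unconditionally,
\begin{equation}\label{eq:uncond}
|\Bcal(A,M,N)|\ll_\eps\nn\alpha\nn\beta\nn\nu\,A^{64/371}X^{100/371}Y^{246/371+\eps}.
\end{equation}
\end{theorem}

For $X>Y^{5/4}$ the bound \eqref{eq:DRZ} is weaker than the trivial one. For $X\le Y^{5/4}$ we have $X^{1/10}\le Y^{1/8}$, and moreover $346/371<15/16$ and $64/371<3/8$. Hence \eqref{eq:uncond} improves \eqref{eq:DRZ} by a power of $X$ wherever the latter is nontrivial.

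Taking $A=a/2$, with $\nu$ supported at $a$, and using $25/371>1/15$, we get a simpler statement for a single numerator.

\begin{corollary}\label{cor:bilinear}
Let $M,N\ge2$ and $X\le Y^{5/4}$, and let $a\le Y^{1/8}$ be a positive integer. Then
\[
\sum_{\substack{m\sim M,\ n\sim N\\(m,n)=1}}\alpha_m\beta_n\,\e\Big(\frac{a\overline m}{n}\Big)
\ll_\eps\nn\alpha\nn\beta\,a^{1/5}X^{4/15}Y^{2/3+\eps}.
\]
\end{corollary}

For bounded $a$ this saves a power over \eqref{eq:completion} for all $X\le Y^{5/4-\delta}$. The table gives the exponent of $Y$, rounded to four decimals, for bounded $a$ and $X=Y^\mu$.
\[
\begin{array}{c|cccccc}
\mu&1&21/20&12/11&7/6&6/5&5/4\\ \hline
\text{best bound quoted in Section 1.1}&0.9167&0.9625&1&1&1&1\\
\text{bound \eqref{eq:uncond}}&0.9326&0.9461&0.9571&0.9775&0.9865&1
\end{array}
\]
The bound \eqref{eq:uncond} is the smaller one for $1.025\le\mu<5/4$. For $\mu\ge1.03$ it is smaller than \eqref{eq:Pascadi} for all $A\le X^{1/14}$. Even if the saving $Y^{1/12}$ of the balanced case persisted for unequal lengths, the resulting bound $X^{1/2}Y^{5/12}$ would be weaker than \eqref{eq:uncond} for $\mu\ge1.07$. We do not improve the exponent $11/12$ for $M=N$.

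As an illustration we record a consequence for a determinant equation in which the two arbitrary sequences have different lengths.

\begin{theorem}\label{thm:det}
Let $2\le N\le M\le N^{5/4}$, and let $F$ be a smooth function on $\R$ with compact support. Then
\[
\sum_{\substack{m\sim M,\ n\sim N,\ x,y\in\Z\\ mx-ny=1}}\alpha_m\beta_nF\Big(\frac xN\Big)
=N\widehat F(0)\sum_{(m,n)=1}\frac{\alpha_m\beta_n}{n}
+O_{F,\eps}\big(\nn\alpha\nn\beta M^{4/15}N^{2/3+\eps}\big).
\]
\end{theorem}

\subsection{Ideas of the proofs}
Let $M=TN$ with $T\ge1$. If one applies the Cauchy-Schwarz inequality in $m$ and then inserts an amplifier of length $L$, as in \cite{DFI}, the diagonal contributes $M^2/L$ to the second moment. To go below \eqref{eq:completion} one then needs $L>T^2$. Our arrangement works with $L$ slightly larger than $T$.

For a prime $p\sim L$ not dividing $n$, the fraction $a\overline m/n$ equals $av\overline p/n$ modulo $1$, where $mv\equiv p\bmod n$. We replace this congruence by $mv\equiv\ell\bmod n$, where $\ell$ is a smooth variable of size $L$. We detect $\ell=p$ only approximately, by counting the primes $d\sim D$ that divide $\ell-p$. The terms $\ell\ne p$ give a periodic function of $m$ with small mean square, and the large sieve shows that they cost $N/D$. This step is in the spirit of Jutila's circle method \cite{J}.

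In the new form, $\alpha$ occurs only through functions of a fraction $u/n$ which are nearly constant on intervals of length $H/N^2$, where $H=L/(TD)$. Such an interval typically contains about $H$ fractions. The Cauchy-Schwarz inequality therefore has a diagonal of size $N/\sqrt H$, already below the completion bound. We take $H=D^2$. The off-diagonal terms resemble those in the dispersion argument of Fouvry and Radziwi{\l}{\l} \cite{FR}. Following \cite{BC}, we remove $\beta$ by a second application of the Cauchy-Schwarz inequality, with the amplifier variables kept inside the square.

The resulting sum runs over $\mathrm{SL}_2(\Z)$. We majorize it by an average of Poincar\'e series and split its length into three factors. One is treated by counting matrices, one by the spectral gap and one by Weil's bound. This splitting is taken from Grimmelt and Merikoski \cite{GM}. The use of a divisor bound to absorb the sum over the levels comes from \cite{GM} and \cite{P}. We prove the simple versions that we need.

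\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains a large sieve estimate and two lemmas on automorphic functions. In Section~\ref{sec:argument} we introduce the amplified form and reduce Theorem~\ref{thm:main} to a bound for a correlation sum, which is proved in Section~\ref{sec:corr}. Section~\ref{sec:app} proves Theorem~\ref{thm:det}, and Section~\ref{sec:concl} describes what remains open.

\subsection{Notation}
We write $\e(t)=\exp(2\pi it)$ and $\widehat F(\xi)=\int F(x)\e(-x\xi)\,dx$. The relation $m\sim M$ means $M<m\le2M$. A bar over an integer denotes its inverse modulo the denominator of the fraction in which it stands, and $\tau$ is the divisor function. We write $U\lesssim V$ if $U\ll_\eps N^\eps V$ for every $\eps>0$. The divisor bound and the inequality $\sum_{1\le j\le J}(j,n)\le J\tau(n)$ are used without comment.

We put $\Gamma=\mathrm{SL}_2(\Z)$ and $\mathsf n=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and $\Gamma_\infty$ is the group generated by $\mathsf n$ and $-I$. The Euclidean norm of a matrix $\sigma$ is $\|\sigma\|$. On the upper half-plane $\HH$ we write $z=x+iy$ and $d\mu=y^{-2}dx\,dy$.

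\section{Preliminary lemmas}\label{sec:prelim}

\subsection{Weil's bound and the large sieve}
We use Weil's bound \cite[Corollary~11.12]{IK},
\begin{equation}\label{eq:weil}
|S(u,v;c)|\le\tau(c)(u,v,c)^{1/2}c^{1/2},\qquad
S(u,v;c)=\sum_{\substack{x\bmod c\\(x,c)=1}}\e\Big(\frac{u\overline x+vx}{c}\Big).
\end{equation}
We also use the large sieve \cite[Theorem~7.11]{IK}: the sum of $|\sum_{m\sim M}\alpha_m\e(m\xi)|^2$ over the reduced fractions $\xi$ modulo $1$ with denominator at most $R$ is $O((M+R^2)\nn\alpha^2)$.

\begin{lemma}\label{lem:LS}
Let $M,N\ge1$. For each $n\sim N$ let $c_n$ be a function on $\Z/n\Z$ with
\[
\sum_v|c_n(v)|^2\le C_2^2,\qquad \sum_v|c_n(v)|(v,n)^{1/2}\le C_1.
\]
Then
\[
\sum_{\substack{m\sim M,\ n\sim N\\(m,n)=1}}\alpha_m\beta_n\sum_{v\bmod n}c_n(v)\,\e\Big(\frac{v\overline m}{n}\Big)
\lesssim\nn\alpha\nn\beta\,\big(C_2N+C_1M^{1/2}\big).
\]
\end{lemma}

\begin{proof}
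Expand $\ind_{(m,n)=1}\sum_vc_n(v)\e(v\overline m/n)=\sum_{j\bmod n}F_n(j)\e(jm/n)$. Here $F_n(j)=n^{-1}\sum_vc_n(v)S(v,-j;n)$. Parseval's identity and \eqref{eq:weil} give
\[
\sum_j|F_n(j)|^2\le C_2^2,\qquad |F_n(j)|\le\tau(n)C_1n^{-1/2}.
\]
Consider the pairs $(j,n)$ for which $j/n$ has reduced denominator $\sim R$, where $1/2\le R\le2N$. Each reduced fraction comes from at most $2N/R$ pairs, and each $n$ occurs in at most $2R\tau(n)$ pairs. By the Cauchy-Schwarz inequality and the large sieve, the squared modulus of their contribution is
\[
\lesssim\nn\alpha^2\nn\beta^2\,\frac NR(M+R^2)\min\Big(C_2^2,\frac{C_1^2R}{N}\Big)
\ll\nn\alpha^2\nn\beta^2\,(C_1^2M+C_2^2N^2).
\]
It remains to sum over dyadic $R$.
\end{proof}

\subsection{Averages over hyperbolic discs}
For $R\ge1$ let
\[
B_R(z)=\{z'\in\HH:|z-z'|^2\le40R\,\Im z\,\Im z'\},\qquad
\mathsf T_RF(z)=\int_{B_R(z)}F\,d\mu.
\]
The set $B_R(z)$ is a hyperbolic disc of area $40\pi R$, and $\mathsf T_R$ commutes with isometries. In this subsection and the next, $\Gamma'\subseteq\Gamma$ is a congruence subgroup containing $-I$. For a bounded $\Gamma'$-invariant function $F$ we write $\langle F\rangle$ for its mean value on $\Gamma'\backslash\HH$, and $\|F\|^2=\int_{\Gamma'\backslash\HH}|F|^2d\mu$. Implied constants do not depend on $\Gamma'$.

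\begin{lemma}\label{lem:discs}
For $R_0,R_1\ge1$,
\[
|\mathsf T_{R_1}\mathsf T_{R_0}F(i)|\ll R_0R_1|\langle F\rangle|
+R_0^{1/2+\theta}\log(2R_0)\,R_1^{1/2}\Ncal(\Gamma')^{1/2}\|F\|,
\]
where $\Ncal(\Gamma')$ is the sum of $\|\sigma\|^{-1}$ over the $\sigma\in\Gamma'$ with $\|\sigma\|\le60R_1$.
\end{lemma}

\begin{proof}
Constants give the first term, so assume that $\langle F\rangle=0$. On $B_R(i)$ we have
\begin{equation}\label{eq:disc}
|x|\le(40Ry)^{1/2},\qquad (42R)^{-1}\le y\le42R.
\end{equation}
On eigenfunctions of the Laplacian with eigenvalue $\frac14+t^2$, the operator $\mathsf T_R$ acts by the scalar $\int_{B_R(i)}y^{1/2+it}d\mu$, see \cite[Chapter~1]{I}. For $|\Im t|\le\theta$ this scalar is $O(R^{1/2+\theta}\log2R)$ by \eqref{eq:disc}. The spectral theorem \cite[Chapter~7]{I} gives
\[
\|\mathsf T_{R_0}F\|\ll R_0^{1/2+\theta}\log(2R_0)\|F\|.
\]
For any $\Gamma'$-invariant $G$, folding the integral and applying the Cauchy-Schwarz inequality gives
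\[
|\mathsf T_{R_1}G(i)|^2\le\|G\|^2\sum_{\sigma\in\Gamma'/\pm I}\mu\big(B_{R_1}(i)\cap B_{R_1}(\sigma i)\big).
\]
A rotation about $i$ moves $\sigma i$ to $iv$, where $v\ge1$ and $v+1/v=\|\sigma\|^2$. On $B_{R_1}(i)\cap B_{R_1}(iv)$ we have \eqref{eq:disc} and $y\ge v/(42R_1)$. Hence the intersection is empty unless $\|\sigma\|\le60R_1$, and its area is $O(R_1v^{-1/2})=O(R_1/\|\sigma\|)$. Take $G=\mathsf T_{R_0}F$.
\end{proof}

\subsection{Poincar\'e series}
We call $W(x,\gamma)=\e(rx)v(\gamma)$ a \emph{pure function of frequency} $r\in\R$ if $v$ is a function on $\Gamma/\Gamma'$ and
\begin{equation}\label{eq:inv}
W(x+1,\mathsf n\gamma)=W(x,\gamma).
\end{equation}
Let $W=\sum_j\e(r_jx)v_j(\gamma)$ be a finite sum of pure functions. Let $R\ge1$, let $\psi$ be the indicator function of $[1/R,2/R]$, and put
\begin{equation}\label{eq:P}
P(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\psi(\Im\gamma z)\,W(\Re\gamma z,\gamma).
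\end{equation}
This function is bounded and $\Gamma'$-invariant. For $\sigma=\left(\begin{smallmatrix}s_1&s_2\\c&s_4\end{smallmatrix}\right)\in\Gamma$ define
\[
\Mcal_{jk}(\sigma)=\sum_{\gamma\in\Gamma/\Gamma'}v_j(\gamma)\overline{v_k(\sigma\gamma)},\qquad
\Scal_{jk}(c)=\sum_{\substack{s_1,s_4\bmod c\\ s_1s_4\equiv1\bmod c}}\e\Big(-\frac{r_ks_1+r_js_4}{c}\Big)\Mcal_{jk}(\sigma)\quad(c\ge1).
\]
By \eqref{eq:inv}, the summand does not depend on the integers $s_1,s_4$ chosen in their classes.

\begin{lemma}\label{lem:poincare}
Let $\mathbb Ev$ denote the average of $v$ over $\Gamma/\Gamma'$. Then
\[
|\langle P\rangle|\ll R\sum_{j:\,r_j=0}|\mathbb Ev_j|,\qquad
\|P\|^2\ll R\sum_{j,k}\Big(\ind_{r_j=r_k}|\Mcal_{jk}(I)|+\sum_{c\le R}\frac{|\Scal_{jk}(c)|}{c}\Big).
\]
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma/\Gamma'$ we have $P(\gamma^{-1}z)=\sum_{\sigma\in\Gamma_\infty\backslash\Gamma}\psi(\Im\sigma z)W(\Re\sigma z,\sigma\gamma)$. Summing over $\gamma$, integrating over $\Gamma\backslash\HH$ and unfolding, we obtain
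\begin{align*}
\langle P\rangle&=\frac{3R}{2\pi}\int_0^1\mathbb EW(x,\cdot)\,dx,\\
\|P\|^2&=\int_0^\infty\!\!\int_0^1\psi(y)\sum_{\sigma\in\Gamma_\infty\backslash\Gamma}\psi(\Im\sigma z)\sum_{\gamma\in\Gamma/\Gamma'}W(x,\gamma)\overline{W(\Re\sigma z,\sigma\gamma)}\,d\mu.
\end{align*}
The sum over $\gamma$ of a pure function of frequency $r$ is a multiple of $\e(rx)$ with period $1$. Its integral over $[0,1]$ therefore vanishes unless $r=0$. This proves the first claim, and it bounds the term $\sigma=I$ in the second.

For $c\ge1$, the sum over $s_4$ in a class modulo $c$ extends the integral in $x$ to $\R$, by \eqref{eq:inv}. We have $\sigma z=s_1/c-c^{-2}(z+s_4/c)^{-1}$. After the shift $x\mapsto x-s_4/c$, the pair $j,k$ contributes $\Scal_{jk}(c)$ times an integral of modulus at most
\[
\int_{\HH}\psi(y)\,\psi\Big(\frac{y}{c^2(x^2+y^2)}\Big)\,d\mu.
\]
On the support, $c^2(x^2+y^2)\le Ry\le2$. So this integral is $O(R/c)$, and it vanishes for $c>R$.
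\end{proof}

\section{The argument for the trilinear estimate}\label{sec:argument}
We normalize $\nn\alpha=\nn\nu=1$ and write $f(t)=\sum_{a\sim A}\nu_a\e(at)$. The argument has one free parameter $D$, in terms of which
\[
T=\frac MN,\qquad L=TD^3,\qquad H=D^2,\qquad Z=A^2\Big(\frac{L^4D^2}{N}\Big)^{1-2\theta}D^{6\theta}.
\]
The auxiliary theorems below assume that $N$ is sufficiently large and that
\begin{equation}\label{eq:hyp}
N\le M\le N^{5/4},\qquad D\ge(\log N)^2,\qquad 1\le2A<L,\qquad 4A^2L^4D^2\le N.
\end{equation}
These conditions imply
\begin{equation}\label{eq:hyp2}
2D\le2H\le L,\qquad 64AL^2T\le N.
\end{equation}
Let $\Pcal$ and $\Dcal$ be the sets of primes in $(L,2L]$ and $(D,2D]$, respectively. They are disjoint.

Fix a smooth odd function $w$, supported on $1/4\le|t|\le4$ and equal to $1$ on $[1/2,2]$. For $d\in\Dcal$ and $b$ modulo $d$ set
\[
\Omega_{d,b}(\xi)=\sum_m\alpha_m\sum_{y\in\Z}w\Big(\frac{dN}{L}\Big(m\xi+\frac bd-y\Big)\Big),\qquad
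\Psi_{d,b}(u,n)=\sum_{\substack{p\in\Pcal,\ p\nmid n\\ p\equiv bn\bmod d}}f\Big(\frac{du\overline p}{n}\Big).
\]
The amplified form is
\begin{equation}\label{eq:Bt}
\Bt(\beta)=\sum_{d\in\Dcal}\ \sum_{b\bmod d}\ \sum_{\substack{n\sim N\\ d\nmid n}}\beta_n\sum_{u\bmod n}\Psi_{d,b}(u,n)\,\Omega_{d,b}\Big(\frac un\Big).
\end{equation}

Next we define the correlation sum. For a positive integer $g\le H$, let $\Lambda$ be the set of triples $\lambda=(d,p_1,p_2)\in\Dcal\times\Pcal^2$ with $(dp_1p_2,g)=1$. We allow $p_1=p_2$. A \emph{term} is a tuple $t=(\lambda,a_1,a_2,h)$ with
\[
\lambda\in\Lambda,\qquad a_1,a_2\sim A,\qquad g\mid a_1p_2-a_2p_1,\qquad 0<|h|\le H/g.
\]
Let $\eta_t$ be complex numbers with $|\eta_t|\le1$. For coprime positive integers $n_1,n_2$ choose $u_1,u_2$ with $u_1n_2-u_2n_1=1$, and put
\begin{equation}\label{eq:K}
\Kcal_g(n_1,n_2)=\sum_{\substack{t:\ p_1\nmid n_1,\ p_2\nmid n_2\\ d\mid p_1n_2-p_2n_1}}\eta_t\nu_{a_1}\overline{\nu_{a_2}}\,
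\e\Big(\frac{dha_1u_1\overline{p_1}}{gn_1}-\frac{dha_2u_2\overline{p_2}}{gn_2}\Big).
\end{equation}
This does not depend on the choice of $u_1,u_2$, because $g\mid a_1p_2-a_2p_1$. Finally,
\[
\Qcal_g=\sup_\eta\sum_{\substack{n_1,n_2\sim N/g\\(n_1,n_2)=1}}|\Kcal_g(n_1,n_2)|^2.
\]

\begin{theorem}\label{thm:compare}
Assume \eqref{eq:hyp}, and let $\kappa_n=\#\{p\in\Pcal:p\nmid n\}\cdot\#\{d\in\Dcal:d\nmid n\}$. Then
\[
\bigg|\Bt(\beta)-\sum_{(m,n)=1}\alpha_m\kappa_n\beta_nf\Big(\frac{\overline m}{n}\Big)\bigg|\lesssim\nn\beta LN.
\]
\end{theorem}

\begin{theorem}\label{thm:Bt}
Assume \eqref{eq:hyp}. Then $|\Bt(\beta)|\lesssim\nn\beta LN(1+Z)^{1/4}$.
\end{theorem}

\begin{theorem}\label{thm:Q}
Assume \eqref{eq:hyp}, and let $g\le H$. Then $\Qcal_g\lesssim g^{-2}N^2L^2H(1+Z)$.
\end{theorem}

\subsection{Theorems~\ref{thm:compare} and~\ref{thm:Bt} imply Theorem~\ref{thm:main}}
As in \cite[Section~3.1]{DRZ}, we may assume that $N\le M$. Indeed, reciprocity gives
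\[
\e\Big(\frac{a\overline m}{n}\Big)=\e\Big(-\frac{a\overline n}{m}\Big)\sum_{j\ge0}\frac{(2\pi i)^j}{j!}\frac{a^j}{m^jn^j}.
\]
The $j$-th summand yields the complex conjugate of a form with $M$ and $N$ interchanged. The product of the norms of its coefficients does not increase, since $2A\le MN$.

We may also assume that $N$ is large. Define $D$ by
\begin{equation}\label{eq:choice}
D^{14-22\theta}=(N/T^4)^{1-2\theta}(2A)^{-2}.
\end{equation}
We have to show that $|\Bcal(A,M,N)|\lesssim\nn\beta N/D$. Lemma~\ref{lem:LS}, with $C_2=1$ and $C_1\lesssim A^{1/2}$, gives
\[
|\Bcal(A,M,N)|\lesssim\nn\beta\big(N+(AM)^{1/2}\big)\ll\nn\beta N.
\]
This suffices if $D<(\log N)^2$.

Let $D\ge(\log N)^2$. Since $L^4D^2=T^4D^{14}$, the choice \eqref{eq:choice} says that $Z=1/4$. It follows that $(L^4D^2/N)^{1-2\theta}\le(2A)^{-2}\le1$, which implies the last condition in \eqref{eq:hyp}. Moreover,
\[
\frac1{15}<\frac{1-2\theta}{14-22\theta}\le\frac1{14},\qquad \frac{6}{14-22\theta}<\frac{13}{25}.
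\]
Hence $L=TD^3\ge N^{1/5}(2A)^{-13/25}$. As $A\le N^{1/8}$, we have $(2A)^{38/25}\ll N^{19/100}$, and so $L>2A$. Thus \eqref{eq:hyp} holds.

By Chebyshev's estimate and $L\ge D\ge(\log N)^2$, we have $\kappa_n\gg LD(\log N)^{-2}$ for all $n\sim N$. Applying Theorems~\ref{thm:compare} and~\ref{thm:Bt} to the sequence $\beta_n/\kappa_n$ gives the required bound. \qed

\subsection{Proof of Theorem~\ref{thm:compare}}
For $d\nmid n$, the substitution $\ell=dmu+bn-dny$ shows that
\begin{equation}\label{eq:Omega}
\Omega_{d,b}\Big(\frac un\Big)=\sum_m\alpha_m\sum_{\substack{\ell\equiv dmu\bmod n\\ \ell\equiv bn\bmod d}}w\Big(\frac{N\ell}{nL}\Big).
\end{equation}
Only $0<|\ell|\le8L$ contribute. Summing over $b$ in \eqref{eq:Bt} and putting $v=du$, we get
\begin{equation}\label{eq:opened}
\Bt(\beta)=\sum_{m,n}\alpha_m\beta_n\sum_{\substack{p\in\Pcal\\p\nmid n}}\sum_\ell\varpi_n(\ell-p)\,w\Big(\frac{N\ell}{nL}\Big)
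\sum_{\substack{v\bmod n\\ mv\equiv\ell\bmod n}}f\Big(\frac{v\overline p}{n}\Big),
\end{equation}
where $\varpi_n(j)=\#\{d\in\Dcal:d\nmid n,\ d\mid j\}$.

If $\ell=p$, the weight $w$ equals $1$. The congruence is then soluble exactly when $(m,n)=1$, and the inner sum is $f(\overline m/n)$. These terms give the sum in the statement.

Now let $\ell\ne p$, so that $\varpi_n(\ell-p)\ll\log N$. Write $s=(m,n)$, $m=sm_0$ and $n=sn_0$. The sum of $\e(av\overline p/n)$ over the solutions $v$ vanishes unless $\ell=s\ell_0$ and $a=sa_0$. In that case it equals $s\,\e(a_0\ell_0\overline{pm_0}/n_0)$. So the terms $\ell\ne p$ contribute
\begin{equation}\label{eq:err}
\sum_{s\le2A}s\sum_{(m_0,n_0)=1}\alpha_{sm_0}\beta_{sn_0}\sum_{v\bmod n_0}c_{s,n_0}(v)\,\e\Big(\frac{v\overline{m_0}}{n_0}\Big),
\end{equation}
with
\[
|c_{s,n_0}(v)|\lesssim\sum_{\substack{p\in\Pcal,\ p\nmid n_0}}\ \sum_{0<|\ell_0|\le8L/s}\ \sum_{a_0:\ a_0\ell_0\equiv vp\bmod n_0}|\nu_{sa_0}|.
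\]
Since $64AL^2\le N$, two triples $(p,\ell_0,a_0)$ give the same $v$ only if they give the same rational number $a_0\ell_0/p$.

If this number is not an integer, it determines $p$ and $a_0\ell_0$, and so it comes from $\lesssim1$ triples. Such $v$ contribute $\lesssim L^2$ to $\sum_v|c_{s,n_0}(v)|^2$. If it is an integer, then $\ell_0=jp$ with $0<|j|\le8$, because $p>2A$. For such $v$ we have $|c_{s,n_0}(v)|\lesssim L\sum_{ja_0=v}|\nu_{sa_0}|$, and the contribution is again $\lesssim L^2$. Further,
\[
\sum_v|c_{s,n_0}(v)|(v,n_0)^{1/2}\lesssim L\sum_{a_0}|\nu_{sa_0}|(a_0,n_0)^{1/2}\sum_{\ell_0}(\ell_0,n_0)^{1/2}\lesssim\frac{A^{1/2}L^2}{s}.
\]
By Lemma~\ref{lem:LS} with lengths $M/s$ and $N/s$, the sum \eqref{eq:err} is
\[
\lesssim\big(LN+L^2(AM)^{1/2}\big)\sum_s\Big(\sum_{s\mid m}|\alpha_m|^2\Big)^{1/2}\Big(\sum_{s\mid n}|\beta_n|^2\Big)^{1/2}\lesssim\nn\beta LN.
\]
The last step uses the Cauchy-Schwarz inequality in $s$ and $AL^2M\le N^2$, which follows from \eqref{eq:hyp2}. \qed

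\subsection{Theorem~\ref{thm:Q} implies Theorem~\ref{thm:Bt}}
Let $\nn\beta=1$ and $U=N^2/H=MND/L$. In \eqref{eq:Omega} the number $(u,n)$ divides $\ell$. We may therefore add the condition $(u,n)\le8L$ to \eqref{eq:Bt}.

By Poisson summation and $\widehat w(0)=0$,
\[
\Omega_{d,b}(\xi)=\sum_{k\ne0}\omega_{d,b}(k)\e(k\xi),\qquad
\omega_{d,b}(k)=\frac{L}{dN}\sum_{jm=k}\alpha_m\,\widehat w\Big(\frac{jL}{dN}\Big)\e\Big(\frac{jb}{d}\Big).
\]
Here $|k|/U\le4|j|L/(dN)$. The divisor bound and the decay of $\widehat w$ give
\[
\sum_k\Big(1+\frac{k^2}{U^2}\Big)|\omega_{d,b}(k)|^2\lesssim\frac{L}{dN}.
\]

Fix a nonzero even Schwartz function $\Phi_0\ge0$ with $\widehat\Phi_0$ supported in $[-\frac14,\frac14]$. Let $\Phi$ be its convolution with $(1+t^2)^{-1}$. Then $\Phi(t)\asymp(1+t^2)^{-1}$ and $\widehat\Phi(\xi)=\pi\widehat\Phi_0(\xi)e^{-2\pi|\xi|}$. The Cauchy-Schwarz inequality in $d,b,k$ gives
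\[
|\Bt(\beta)|^2\lesssim\frac{LD}{N}\sum_{d,b}\sum_{k\in\Z}\Phi\Big(\frac kU\Big)
\bigg|\sum_{d\nmid n}\beta_n\sum_{\substack{u\bmod n\\(u,n)\le8L}}\Psi_{d,b}(u,n)\,\e\Big(\frac{ku}{n}\Big)\bigg|^2.
\]
Poisson summation in $k$ turns the right-hand side into $LDUN^{-1}\sum_{|h|\le H}\mathcal E_h$, where
\[
\mathcal E_h=\sum_{d,b}\ \sum_{d\nmid nn'}\beta_n\overline{\beta_{n'}}\,\widehat\Phi\Big(\frac{Uh}{nn'}\Big)
\sum_{\substack{u\bmod n,\ u'\bmod n'\\ un'-u'n\equiv h\bmod nn'\\ (u,n),\,(u',n')\le8L}}\Psi_{d,b}(u,n)\overline{\Psi_{d,b}(u',n')}.
\]
As $U=N^2/D^2$, it suffices to prove that
\begin{equation}\label{eq:go}
\sum_{|h|\le H}\mathcal E_h\lesssim NLD(1+Z)^{1/2}.
\end{equation}

\subsubsection*{The term $h=0$}
Here $u/n$ and $u'/n'$ are the same fraction modulo $1$. Its reduced denominator $n_0$ is at least $N/(8L)$, and at most $2N/n_0$ values of $n$ give rise to it. Hence
\[
\mathcal E_0\ll\sum_n|\beta_n|^2\sum_{\substack{n_0\mid n\\ n_0\ge N/(8L)}}\frac{N}{n_0}\sum_{d\nmid n}\ \sum_{b\bmod d}\ \sum_{u_0\bmod n_0}\Big|\Psi_{d,b}\Big(\frac{u_0n}{n_0},n\Big)\Big|^2.
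\]
When the square is expanded, the sum over $u_0$ imposes $a_1p_2\equiv a_2p_1\bmod n_0$. Since $n_0>4AL$ and $L>2A$, this forces $p_1=p_2$ and $a_1=a_2$. The sums over $b$ and $u_0$ thus give at most $n_0L$, and $\mathcal E_0\lesssim NLD$.

\subsubsection*{The terms $h\ne0$}
Now $(u,n)$ and $(u',n')$ divide $h$, so the conditions on them hold automatically. Write $g=(n,n')$, $n=gn_1$ and $n'=gn_2$. Then $g\mid h$, and we write $gh$ in place of $h$. The solutions of the congruence are
\[
u=hu_1+jn_1,\qquad u'=hu_2+jn_2\qquad(j\bmod g).
\]
Open both factors $\Psi$. The sum over $j$ equals $g$ if $g\mid a_1p_2-a_2p_1$, and it vanishes otherwise. The sum over $b$ gives the condition $d\mid p_1n_2-p_2n_1$. This condition implies $d\nmid n_1n_2$, so that $d\nmid nn'$ reduces to $d\nmid g$. Apart from the factor $g\widehat\Phi(Ugh/(nn'))$, we have arrived at the sum \eqref{eq:K}.

The function $\widehat\Phi$ is even, and on $[0,\infty)$ it is smooth with compact support. On the line $\Re s=1/\log N$ its Mellin transform $\phi(s)$ is $O(|s|^{-1}|s+1|^{-1})$, and
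\[
\widehat\Phi\Big(\frac{Ugh}{nn'}\Big)=\frac1{2\pi i}\int\phi(s)\Big(\frac{H}{g|h|}\Big)^s\Big(\frac{nn'}{N^2}\Big)^sds.
\]
Both powers are bounded, and the first goes into the coefficients $\eta_t$. The Cauchy-Schwarz inequality in $n_1,n_2$ and Theorem~\ref{thm:Q} give
\[
\Big|\sum_{h\ne0}\mathcal E_h\Big|\lesssim\sum_{g\le H}g\,\Qcal_g^{1/2}\sum_{g\mid n}|\beta_n|^2\lesssim NLD(1+Z)^{1/2}.
\]
This proves \eqref{eq:go}. \qed

\section{The correlation sum}\label{sec:corr}
We now prove Theorem~\ref{thm:Q}. Put
\[
V=\frac Ng,\qquad K=\frac Hg,\qquad R_1=L^4D^2,\qquad R_2=\frac{L^4}{D^4},\qquad R_0=\frac{V^2}{R_1R_2}.
\]
From \eqref{eq:hyp}, $L\ge D^3$ and $g\le D^2$ we have
\begin{equation}\label{eq:R}
L^2\le R_2\le L^4,\qquad 1\le R_0\le\Big(\frac{N}{L^4D^2}\Big)^2D^6.
\end{equation}

\subsection{The exponential factor}
The group $\Gamma$ acts on $\mathbb P^1(\mathbb F_p)$ for every prime $p$. For $v\in\mathbb F_p$ define $\chi_p(v;\omega)=\e(v\omega/p)$ if $\omega\in\mathbb F_p$, and $\chi_p(v;\infty)=0$. For a term $t$ let
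\[
\rho_j=\frac{dha_j}{gp_j}\quad(j=1,2),\qquad r_t=\rho_1-\rho_2,\qquad \zeta_\lambda=-\frac{p_2}{p_1},
\]
and for $\gamma\in\Gamma$ let
\[
v_t(\gamma)=\ind_{\gamma\zeta_\lambda\equiv\infty\bmod d}\ \chi_{p_1}(-dha_1\overline g;\gamma\infty)\ \chi_{p_2}(dha_2\overline g;\gamma0).
\]
Take $\gamma=\left(\begin{smallmatrix}u_1&u_2\\n_1&n_2\end{smallmatrix}\right)$. The reciprocity law $\overline p/(gn)\equiv1/(pgn)-\overline{gn}/p\bmod1$ turns \eqref{eq:K} into
\begin{equation}\label{eq:K2}
\Kcal_g(n_1,n_2)=\sum_t\eta_t\nu_{a_1}\overline{\nu_{a_2}}\,\e\Big(\rho_1\frac{u_1}{n_1}-\rho_2\frac{u_2}{n_2}\Big)v_t(\gamma).
\end{equation}

Let $\Gamma_\lambda$ be the congruence subgroup fixing $\infty$ modulo $p_1$, $0$ modulo $p_2$, and $\zeta_\lambda$ modulo $d$. Then $v_t$ is a function on $\Gamma/\Gamma_\lambda$. The condition $g\mid a_1p_2-a_2p_1$ gives $v_t(\mathsf n\gamma)=\e(-r_t)v_t(\gamma)$, so that $\e(r_tx)v_t(\gamma)$ is pure.

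Since $d$, $|h|$ and $a_j$ are at most $L$, the frequencies have the following denominators.
\begin{equation}\label{eq:den}
\begin{gathered}
\text{If $p_1\ne p_2$, then $r_t$ has reduced denominator $p_1p_2$.}\\
\text{If $p_1=p_2$, then $r_t=0$ for $a_1=a_2$, and otherwise its reduced denominator is $p_1$.}
\end{gathered}
\end{equation}

\subsection{A majorant and the expansion of the square}
Let $n_1,n_2\sim V$ and $z_0=\gamma i$. Then $(8V^2)^{-1}\le y_0\le V^{-2}$. The number $x_0$ lies between $u_1/n_1$ and $u_2/n_2$, which differ by at most $V^{-2}$.

For $\delta>0$ and $z'\in\HH$, let $\Box(z',\delta)$ be the box $|x-x'|\le\delta$, $\delta\le y\le2\delta$. It has hyperbolic area $1$. If $|x-x'|\le\max(y,y')$, then $|z-z'|^2\le2\max(y,y')^2$. It follows that
\[
\Box(z_0,R_1V^{-2})\subseteq B_{R_1}(z_0),\qquad
\Box(z_1,R_2^{-1})\subseteq B_{R_0}(z_1)\quad\text{for }z_1\in\Box(z_0,R_1V^{-2}).
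\]
For $z$ in the second box we have $|x-u_j/n_j|\le3/R_2$ for $j=1,2$. Also $|\rho_j|\le4A\le R_2$.

Expand $\e(\pm\rho_j(u_j/n_j-x))$ into power series in \eqref{eq:K2}. The Cauchy-Schwarz inequality gives
\[
|\Kcal_g(n_1,n_2)|^2\ll\sum_{k_1,k_2\ge0}\frac{(6\pi)^{k_1+k_2}}{k_1!\,k_2!}
\bigg|\sum_t\eta_t\Big(\frac{\rho_1}{R_2}\Big)^{k_1}\Big(\frac{\rho_2}{R_2}\Big)^{k_2}\nu_{a_1}\overline{\nu_{a_2}}\,\e(r_tx)v_t(\gamma)\bigg|^2.
\]
The powers of $\rho_j/R_2$ can be absorbed into $\eta_t$. Integrate over $z$ and $z_1$, and sum over $n_1,n_2$. By positivity we may replace the boxes by the discs, keeping the condition $1/R_2\le y\le2/R_2$, and we may extend the sum to all of $\Gamma_\infty\backslash\Gamma$. Therefore
\begin{equation}\label{eq:maj}
\Qcal_g\ll\sup_\eta\mathsf T_{R_1}\mathsf T_{R_0}P^\eta(i),
\end{equation}
where $P^\eta$ is the series \eqref{eq:P} with $R=R_2$ and $W=|\sum_t\eta_t\nu_{a_1}\overline{\nu_{a_2}}\e(r_tx)v_t(\gamma)|^2$.

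We expand this square, writing $t'=(\lambda',a_1',a_2',h')$ for the second term. Put $\mathbf a=(a_1,a_2,a_1',a_2')$ and $\nu_{\mathbf a}=|\nu_{a_1}\nu_{a_2}\nu_{a_1'}\nu_{a_2'}|$. Let $P_{\mathbf a,\lambda,\lambda'}$ be the series \eqref{eq:P} for
\begin{equation}\label{eq:W}
\Gamma'=\Gamma_\lambda\cap\Gamma_{\lambda'},\qquad
W=\sum_{h,h'}\eta_t\overline{\eta_{t'}}\,\e\big((r_t-r_{t'})x\big)\,v_t(\gamma)\overline{v_{t'}(\gamma)}.
\end{equation}
The sum is empty if one of the two divisibility conditions by $g$ fails. By \eqref{eq:maj} and Lemma~\ref{lem:discs},
\begin{equation}\label{eq:three}
\Qcal_g\lesssim\sup_\eta\sum_{\mathbf a}\nu_{\mathbf a}\sum_{\lambda,\lambda'}
\Big(R_0R_1|\langle P_{\mathbf a,\lambda,\lambda'}\rangle|
+R_0^{1/2+\theta}R_1^{1/2}\Ncal(\Gamma_\lambda\cap\Gamma_{\lambda'})^{1/2}\|P_{\mathbf a,\lambda,\lambda'}\|\Big).
\end{equation}
We estimate the three quantities on the right in turn.

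We shall use the following description of $\Gamma/\Gamma'$. Reduction modulo any integer maps $\Gamma$ onto the corresponding finite special linear group. Hence $\Gamma/\Gamma'$ is a product of local sets, one for each prime $p\mid dd'p_1p_2p_1'p_2'$. If $\Gamma'$ is required to fix one point modulo $p$, the local set is $\mathbb P^1(\mathbb F_p)$. If it is required to fix two points, the local set consists of the ordered pairs of distinct points of $\mathbb P^1(\mathbb F_p)$.

If $d=d'$ and $\zeta_\lambda\not\equiv\zeta_{\lambda'}\bmod d$, then $W=0$. So we may assume that
\begin{equation}\label{eq:compat}
d=d'\ \Longrightarrow\ d\mid p_1p_2'-p_1'p_2.
\end{equation}

\subsection{The mean values}
\begin{lemma}\label{lem:mean}
We have $\sum_{\mathbf a}\nu_{\mathbf a}\sum_{\lambda,\lambda'}|\langle P_{\mathbf a,\lambda,\lambda'}\rangle|\lesssim R_2L^2K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poincare} we must show that $\sum_{r_t=r_{t'}}\nu_{\mathbf a}|\mathbb E(v_t\overline{v_{t'}})|\lesssim L^2K$. The primes $d,d'$ contribute a factor of at most $1/[d,d']\le1/D$ to the average.

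Suppose that $r_t\ne0$. If $p_1\ne p_2$, the frequency determines $\{p_1,p_2\}$ by \eqref{eq:den}. It then leaves $\lesssim1$ choices for $d$, $h$ and $a_1p_2-a_2p_1$. The last number determines $a_1$ and $a_2$, since $2A<L$. So $\lesssim1$ terms have this frequency. If $p_1=p_2$, the same argument gives $\lesssim A$ terms. Using $2\nu_{\mathbf a}\le|\nu_{a_1}\nu_{a_2}|^2+|\nu_{a_1'}\nu_{a_2'}|^2$, we find that the nonzero frequencies contribute
\[
\lesssim D^{-1}(DL^2K+DLKA)\ll L^2K.
\]

Suppose that $r_t=r_{t'}=0$. Then $p_1=p_2=p$, $p_1'=p_2'=p'$, $a_1=a_2$ and $a_1'=a_2'$. The sum of $\nu_{\mathbf a}$ over such $\mathbf a$ is $1$. If $p\ne p'$, the local average at $p$ is
\[
\frac1{p(p+1)}\sum_{\substack{\omega_1,\omega_2\in\mathbb F_p\\ \omega_1\ne\omega_2}}\e\Big(\frac{dha_1\overline g(\omega_2-\omega_1)}{p}\Big)=-\frac1{p+1},
\]
and similarly at $p'$. If $p=p'$, we bound the local average by $1$. Since $\sum_{d,d'\in\Dcal}1/[d,d']\ll1$, these terms contribute $O(LK^2)$, and $K\le L$.
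\end{proof}

\subsection{Counting matrices}
\begin{lemma}\label{lem:count}
We have $\sum_{\lambda,\lambda'}\Ncal(\Gamma_\lambda\cap\Gamma_{\lambda'})\lesssim L^4D^2$.
\end{lemma}

\begin{proof}
The left-hand side is at most $\sum_{\|\sigma\|\le60R_1}\mathfrak m(\sigma)^2/\|\sigma\|$, where $\mathfrak m(\sigma)$ counts the $\lambda$ with $\sigma\in\Gamma_\lambda$. For $\sigma=\left(\begin{smallmatrix}s_1&s_2\\s_3&s_4\end{smallmatrix}\right)$ this condition reads
\[
p_1\mid s_3,\qquad p_2\mid s_2,\qquad d\mid s_3p_2^2+(s_1-s_4)p_1p_2-s_2p_1^2.
\]
These three integers vanish exactly when $\sigma$ fixes $\infty$, $0$ and $\zeta_\lambda$, respectively, in $\mathbb P^1(\mathbb Q)$.

The matrices $\pm I$ contribute $O(L^4D^2)$. If the trace of $\sigma$ is not $\pm2$, then $\sigma$ has no rational fixed point, so $\mathfrak m(\sigma)\lesssim1$. There are $O(R^2)$ matrices with $\|\sigma\|\le R$, and hence these $\sigma$ contribute $\lesssim R_1=L^4D^2$.

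Every remaining $\sigma$ has exactly one fixed point, so $\mathfrak m(\sigma)\lesssim L$. Such a matrix has the form
\[
\pm\bigg(I+k\begin{pmatrix}-uv&u^2\\-v^2&uv\end{pmatrix}\bigg),\qquad k\ne0,\quad (u,v)=1,
\]
and its norm is $\asymp|k|(u^2+v^2)$. The sum of $1/\|\sigma\|$ over these matrices is $\lesssim1$, so they contribute $\lesssim L^2$.
\end{proof}

\subsection{The norms of the Poincar\'e series}
\begin{lemma}\label{lem:norm}
For every $\mathbf a$ we have $\sum_{\lambda,\lambda'}\|P_{\mathbf a,\lambda,\lambda'}\|^2\lesssim R_2K^2L^8D^2$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:poincare} to \eqref{eq:W}, with indices $j=(h,h')$ and $k=(\tilde h,\tilde h')$. The constant factors $\eta_t$ have modulus at most $1$ and may be dropped. By a quadruple we mean a choice of $(p_1,p_2,p_1',p_2')$.

\emph{Equal frequencies.} We have $\Mcal_{jk}(I)\ll L^4$, since each of the primes $d,d'$ contributes a single point to the sum. Write $r_t=h\varrho$ and $r_{t'}=h'\varrho'$. Equality of the frequencies means that
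\[
(h-\tilde h)\varrho=(h'-\tilde h')\varrho'.
\]
Suppose that $\varrho$ and $\varrho'$ are nonzero and have different denominators. Then some prime of $\Pcal$ divides exactly one of the denominators. As $2K\le L$, this forces $j=k$, and there are $O(K^2)$ solutions.

By \eqref{eq:den}, only $O(L^3)$ quadruples remain. Each has $O(K^3)$ solutions, except that those with $\varrho=\varrho'=0$, of which there are $O(L^2)$, have $O(K^4)$. Since $K\le L$, we obtain
\begin{equation}\label{eq:n1}
\sum_{\lambda,\lambda'}\sum_{r_j=r_k}|\Mcal_{jk}(I)|\ll K^2L^8D^2.
\end{equation}

\emph{The local factors.} Let $q$ be the product of the distinct primes in the quadruple. Let $G$ be the product of those which divide both $p_1p_1'$ and $p_2p_2'$, and put $\delta=[d,d']$. We claim that, if $\sigma$ has lower left entry $c$, then
\begin{equation}\label{eq:local}
|\Mcal_{jk}(\sigma)|\ll\ind_{\delta\mid c}\,L^2(c,q)^{1/2}(c,G)^{1/2}.
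\end{equation}
The sum $\Mcal_{jk}(\sigma)$ is a product of local sums. In view of \eqref{eq:compat}, the local sum at a prime dividing $\delta$ is $1$ if that prime divides $c$, and $0$ otherwise.

Let $p\mid q$ occur $e_p$ times in the quadruple, and suppose first that $p\nmid c$. Each of the points $\infty$, $0$ that is fixed modulo $p$ gives rise to a sum
\[
\sum_{\omega\in\mathbb P^1(\mathbb F_p)}\chi_p(v;\omega)\overline{\chi_p(\tilde v;\sigma\omega)}.
\]
The substitution $\omega\mapsto c\omega+s_4$ shows that its modulus is $|S(\tilde v\overline c,v\overline c;p)|$. If the point belongs to one occurrence of $p$ only, then $p\nmid v$ and the sum is $O(p^{1/2})$. If it belongs to two occurrences, we use the bound $p$.

For $p\nmid G$, the local sum is one such sum. For $p\mid G$, it is the product of two such sums, minus the contribution $O(p)$ of the pairs of equal points. In both cases it is $O(p^{e_p/2})$.

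If $p\mid c$, we use the trivial bound, which is $O(p)$ for $p\nmid G$ and $O(p^2)$ for $p\mid G$. Since $\prod_pp^{e_p/2}\ll L^2$, this proves \eqref{eq:local}.

\emph{The sums $\Scal_{jk}(c)$.} The numbers $\Delta=qr_j$ and $\tilde\Delta=qr_k$ are integers. Write $c=c_1c_2$, where $c_1$ is composed of primes dividing $q$, and $(c_2,q)=1$.

Fix the class of $s_1$ modulo $c_1$, and hence that of $s_4$. By the Chinese remainder theorem we may choose the representatives so that $s_1$ and $s_4$ lie in fixed classes modulo $qc_1$, while $s_1$ runs over the units modulo $c_2$. Then $s_2=(s_1s_4-1)/c$ is fixed modulo $q$. Thus $\sigma$ is fixed modulo $q$, and $\Mcal_{jk}(\sigma)$ is constant. The remaining exponential sum has modulus $|S(\Delta\overline{qc_1},\tilde\Delta\overline{qc_1};c_2)|$. By \eqref{eq:weil} and \eqref{eq:local}, for $c\le R_2$,
\begin{equation}\label{eq:S}
\frac{|\Scal_{jk}(c)|}{c}\lesssim\ind_{\delta\mid c_2}\,L^2(c_1,q)^{1/2}(c_1,G)^{1/2}\,\frac{(\Delta,\tilde\Delta,c_2)^{1/2}}{c_2^{1/2}}.
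\end{equation}
As $R_2\le L^4$, there are $O(1)$ possible values of $c_1$. We now fix $j,k$ and sum over $\lambda,\lambda',c$.

\emph{A nonzero frequency.} If $\Delta\ne0$, write $c_2=\delta c_3$ and use
\[
\sum_{c_3\le C}(\Delta,c_3)^{1/2}c_3^{-1/2}\le2\tau(|\Delta|)C^{1/2}.
\]
Then \eqref{eq:S} gives
\begin{equation}\label{eq:Ssum}
\sum_{c\le R_2}\frac{|\Scal_{jk}(c)|}{c}\lesssim L^2R_2^{1/2}\,G^{1/2}\frac{(\Delta,\delta)^{1/2}}{\delta}.
\end{equation}
We have $\Delta=dJ-d'J'$, where the integers $J=qr_t/d$ and $J'=qr_{t'}/d'$ do not depend on $d,d'$ and are not both zero.

For $d\ne d'$ we have $(\Delta,\delta)=(J',d)(J,d')$. So the sum of $(\Delta,\delta)^{1/2}/\delta$ over $d\ne d'$ is $\lesssim1$ if $JJ'\ne0$, and it is $\lesssim D^{1/2}$ otherwise. In the latter case $G>L>D$ by \eqref{eq:den}. In both cases the sum is $\lesssim G^{1/2}$.

By \eqref{eq:compat}, the corresponding sum over $d=d'$ is $\lesssim1$ unless $p_1p_2'=p_1'p_2$. For the $O(L^2)$ quadruples satisfying this equation it is $O(D^{1/2})$, and $G^{1/2}\le2L$.

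The sum of $G$ over all quadruples is $O(L^4+L^3\cdot L+L^2\cdot L^2)$. Therefore \eqref{eq:Ssum}, summed over $\lambda,\lambda'$, is
\begin{equation}\label{eq:n2}
\lesssim L^2R_2^{1/2}\big(L^4+L^3D^{1/2}\big)\ll L^6R_2^{1/2}=L^8D^{-2}.
\end{equation}
The case $\tilde\Delta\ne0$ is the same.

\emph{Two zero frequencies.} If $\Delta=\tilde\Delta=0$, then \eqref{eq:den} leaves $O(L^2)$ quadruples. By \eqref{eq:S} the sum over $c$ is $\lesssim L^2R_2/\delta$. These terms contribute
\begin{equation}\label{eq:n3}
\lesssim L^4R_2=L^8D^{-4}.
\end{equation}

Finally, the number of pairs $j,k$ is $O(K^4)$, and $K^4\le K^2D^4$. The lemma follows from \eqref{eq:n1}, \eqref{eq:n2} and \eqref{eq:n3}.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:Q}}
In \eqref{eq:three} we apply Lemma~\ref{lem:mean} to the first summand. To the second we apply the Cauchy-Schwarz inequality in $\lambda,\lambda'$, followed by Lemmas~\ref{lem:count} and~\ref{lem:norm}. Since $\sum_{\mathbf a}\nu_{\mathbf a}\ll A^2$ and $R_0R_1R_2=V^2$, we obtain
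\[
\Qcal_g\lesssim V^2L^2K+A^2VKL^6D^2R_0^\theta
\le\frac{N^2L^2H}{g^2}\Big(1+\frac{A^2L^4D^2}{N}R_0^\theta\Big).
\]
By \eqref{eq:R} the last bracket is at most $1+Z$. This proves Theorem~\ref{thm:Q}, and hence Theorem~\ref{thm:main}. \qed

\section{Proof of the application}\label{sec:app}
\begin{proof}[Proof of Theorem~\ref{thm:det}]
The equation requires $(m,n)=1$ and $x\equiv\overline m\bmod n$, and it then determines $y$. By Poisson summation the left-hand side equals
\[
\sum_{a\in\Z}\ \sum_{(m,n)=1}\alpha_m\beta_n\frac Nn\widehat F\Big(\frac{aN}{n}\Big)\e\Big(\frac{a\overline m}{n}\Big).
\]
The term $a=0$ is the main term. For $a\ne0$ the sequence $\beta_n(N/n)\widehat F(aN/n)$ has norm $O_F(|a|^{-20}\nn\beta)$. For $0<|a|\le N^{1/8}$ we apply Corollary~\ref{cor:bilinear}, after complex conjugation if $a<0$, and sum over $a$. The remaining $a$ contribute $O_F(\nn\alpha\nn\beta)$ by the trivial bound.
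\end{proof}

\section{Conclusion and future work}\label{sec:concl}

\subsection{The range of the lengths}
Theorem~\ref{thm:main} falls well short of the conjectured bound $X^{1/2+\eps}$. Two intermediate problems also remain open here. The first is to improve Pascadi's exponent $11/12$ for $M=N$. The second is to save a power over \eqref{eq:completion} for all $X\le Y^{2-\delta}$.

The endpoint $5/4$ has a simple origin. The amplifier must be longer than $T=M/N$ for the diagonal in \eqref{eq:go} to yield a saving. The groups in Section~\ref{sec:corr} then typically have index larger than $T^4$. The error term in Theorem~\ref{thm:Q} is admissible only while this index is below $N$.

\subsection{The exceptional spectrum}
The endpoint $5/4$ does not depend on $\theta$, which affects only the size of the saving. If $\theta=0$ is admissible, as Selberg conjectured, then \eqref{eq:main} becomes
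\[
|\Bcal(A,M,N)|\ll_\eps\nn\alpha\nn\beta\nn\nu\,A^{1/7}X^{2/7}Y^{9/14+\eps}.
\]
We summed trivially over the four numerators in the second part of \eqref{eq:three}, so the exponent of $A$ has not been optimized.

\end{document}
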